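\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tcd}{\mathcal{F}^{d}_{\mathrm{TC}}}
\newcommand{\tcds}{\mathcal{F}^{d,s}_{\mathrm{TC}}}
\newcommand{\tcp}{\mathcal{F}^{d}_{\mathrm{TCP}}}
\newcommand{\fhat}{\hat f^{d,s}_{\mathrm{TC}}}
\newcommand{\Vd}{V_{\mathrm{design}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Totally Concave Regression: An Elementary Proof of the Risk Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-2em}

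\begin{abstract}
Totally concave regression extends univariate concave regression to several covariates, with interactions up to a chosen order $s$. Ki and Guntuboyina showed that on a lattice design its risk is of order $n^{-4/5}(\log n)^{3(2s-1)/5}$, with no logarithmic factor when $s=1$. We give a short, self-contained proof of their theorem that uses neither metric entropy nor chaining. At each scale, the $\ell^1$ norm of the wavelet coefficients of a totally concave function is bounded by one explicit linear functional of the function. The risk bound then follows from the Cauchy--Schwarz inequality and one Gaussian integral. The proof treats all $s$ at once and improves the rate to $n^{-4/5}(\log n)^{s-1}$.
\end{abstract}

\section{Introduction}

Our argument is easiest to describe when there is one covariate. A concave function on $[0,1]$ with finite end slopes is an affine function minus a nonnegative mixture of the \emph{hinges} $x\mapsto(x-t)_+$. On an equally spaced design, the least squares estimator (LSE) over these functions has risk of order $n^{-4/5}$ \cite{bellec,chatterjee16}. One difficulty in proving this is that nothing in the definition of the estimator limits the mass of its mixing measure.

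Now expand a hinge in a basis of piecewise affine wavelets. At each scale, only a bounded number of coefficients are nonzero. We show that their absolute sum is bounded by a \emph{linear} functional of the hinge, which compares its slopes at the two ends of the interval. By linearity, the bound passes to all nonnegative mixtures of hinges, whatever their mass. By taking products, it passes to several covariates.

Nonnegative mixtures of products of hinges are the building blocks of \emph{totally concave} regression, introduced by Ki and Guntuboyina \cite{kg} on the basis of a notion due to Popoviciu \cite{popoviciu}. The main theorem of \cite{kg} says that the LSE keeps the rate $n^{-4/5}$ in every dimension, up to logarithmic factors. The goal of this paper is to prove that theorem directly, under the same assumptions and with smaller logarithmic factors. The same argument gives the other two fixed-design theorems of \cite{kg}. We do not consider their random-design results, which concern a different, regularized estimator.

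Section \ref{sec:def} recalls the function classes and the estimator, and Section \ref{sec:results} states the results. Section \ref{sec:relations} compares the argument with earlier work and credits its ingredients. The proofs, which invoke no result from the cited papers, are in Appendix \ref{sec:proofs}.

\section{Total Concavity: Definitions and the Estimator}\label{sec:def}

The definitions in this section are those of \cite{kg}. Fix $1\le s\le d$ and write $[d]=\{1,\dots,d\}$. The class $\tcds$ consists of the functions on $[0,1]^d$ of the form
\begin{equation}\label{eq:rep}
f(\bx)=\sum_{S\subseteq[d]:\,|S|\le s}\beta_S\prod_{k\in S}x_k\;-\sum_{S\subseteq[d]:\,1\le|S|\le s}\int\prod_{k\in S}(x_k-t_k)_+\,d\nu_S(\mathbf t),
\end{equation}
where $\beta_S\in\R$ and $\nu_S$ is a finite nonnegative Borel measure on $[0,1)^{S}\setminus\{\mathbf 0\}$. We call the first sum the \emph{multi-affine part} of $f$. We write $V(f)$ for the total mass of all the $\nu_S$, and $\tcd$ for the class with $s=d$.

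The Popoviciu class $\tcp$ consists of the functions whose tensor-product divided differences of order $(p_1,\dots,p_d)$ are nonpositive whenever $\max_kp_k=2$. A function $f$ satisfies the \emph{interaction restriction} of order $s$ if
\begin{equation}\label{eq:restriction}
\sum_{R\subseteq S}(-1)^{|S|-|R|}f\Big(\big(b_k\ind\{k\in R\}+a_k\ind\{k\in S\setminus R\}\big)_{k=1}^d\Big)=0
\end{equation}
for all $S\subseteq[d]$ with $|S|>s$ and all $0\le a_k<b_k\le1$, $k\in S$.

The data are indexed by a lattice $G$ with $n=n_1\cdots n_d$ points:
\begin{equation}\label{eq:model}
G=\prod_{k=1}^d\Big\{0,\frac1{n_k},\dots,\frac{n_k-1}{n_k}\Big\},\qquad y(\bx)=f^*(\bx)+\xi(\bx),\qquad \xi(\bx)\overset{\text{i.i.d.}}{\sim}N(0,\sigma^2),\quad\bx\in G.
\end{equation}
We identify a function with its vector of values on $G$. The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ denote the Euclidean inner product and norm, without normalization. The estimator and its risk are
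\[
\fhat\in\mathop{\rm argmin}_{f\in\tcds}\|y-f\|^2,\qquad R_F(\fhat,f^*)=\frac1n\,\E\|\fhat-f^*\|^2.
\]
On $G$, each hinge is a convex combination of hinges with knots at multiples of $1/n_k$. Hence $\tcds$ restricts to a finitely generated convex cone, so the LSE exists and its fitted values are unique. The complexity of $f^*$ is measured by
\[
\Vd(f^*)=\inf\big\{V(g):g\in\tcd,\ g=f^*\text{ on }G\big\}.
\]
Throughout, $C$ denotes a universal constant and $C_d$ a constant depending only on $d$. Both may change between occurrences.

\section{Theoretical Results}\label{sec:results}

\subsection{The Risk Bound}

\begin{theorem}\label{thm:main}
Consider the model \eqref{eq:model} with all $n_k\ge2$. Let $f^*\in\tcp$ satisfy the interaction restriction \eqref{eq:restriction} of order $s$, and put $V=\Vd(f^*)$. Then, for every $1\le s\le d$,
\begin{equation}\label{eq:main}
R_F(\fhat,f^*)\le C_d\Big(\frac{\sigma^2V^{1/2}}{n}\Big)^{4/5}(\log n)^{s-1}+C_d\,\frac{\sigma^2}{n}(\log n)^{s+1}.
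\end{equation}
\end{theorem}

Theorem 1 of \cite{kg} has the same hypotheses. With $\Lambda=\log((1+V/\sigma)n)$, it bounds the risk by $C_d$ times
\[
\begin{cases}
\big(\sigma^2V^{1/2}/n\big)^{4/5}\Lambda^{3(2s-1)/5}+(\sigma^2/n)(\log n)^{5d/4}\Lambda^{3(2s-1)/4}&\text{if }s\ge2,\\[4pt]
\big(\sigma^2V^{1/2}/n\big)^{4/5}+(\sigma^2/n)\big[(\log n)^d\Lambda^2+(\log n)^{5d/4}\big]&\text{if }s=1.
\end{cases}
\]
Both cases follow from \eqref{eq:main}, because $\Lambda\ge\log n\ge\log2$. For $s\ge2$, the exponents satisfy $s-1<3(2s-1)/5$ and $s+1<5d/4+3(2s-1)/4$. For $s=1$, the leading terms agree and $s+1<d+2$.

Theorem \ref{thm:main} comes from the following inequality for the noise. It holds over the whole cone, and the mass $V(f)$ does not appear in it.

\begin{proposition}\label{prop:noise}
Let $G$ and $\xi$ be as in \eqref{eq:model}, with all $n_k\ge1$, and put $L=\log(2n)$. For every integer $K\ge d$, there is a random variable $Z\ge0$ with
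\[
\E Z^2\le C_d\,\sigma^2\big(2^KL^{s-1}+L^{s+1}\big)
\]
such that, simultaneously for all $f,g\in\tcds$,
\[
\ip{\xi}{f-g}\le Z\,\|f-g\|+C_d\,\sigma\sqrt n\,2^{-3K/2}L^{s-1}\,V(g).
\]
\end{proposition}

\subsection{Adaptation}

Let $\mathcal R^{d,s}$ be the class of continuous functions $f$ with the following property: some axis-aligned grid divides $[0,1]^d$ into rectangles, on each of which $f$ is a linear combination of the monomials $\prod_{k\in S}x_k$ with $|S|\le s$. Let $m(f)$ be the least possible number of rectangles. Applying Proposition \ref{prop:noise} on each rectangle gives a sharp oracle inequality.

\begin{theorem}\label{thm:oracle}
In the model \eqref{eq:model} with all $n_k\ge2$ and with $f^*$ arbitrary,
\[
R_F(\fhat,f^*)\le\inf_{f\in\tcds\cap\mathcal R^{d,s}}\Big\{\frac1n\|f-f^*\|^2+C_d\,m(f)\,\frac{\sigma^2}{n}(\log n)^{s+1}\Big\}.
\]
\end{theorem}

This implies Theorems 2 and 3 of \cite{kg}, where the exponent of $\log n$ is $(5d+6s-3)/4$ for $s\ge2$ and $\max(d+2,5d/4)$ for $s=1$. We do not claim that our exponents are optimal. For $d=1$, a single logarithm suffices in Theorem \ref{thm:oracle} \cite{bellec}.

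\section{Relations to Earlier Work}\label{sec:relations}

The proof in \cite{kg} starts from Chatterjee's description of the risk by localized Gaussian widths \cite{chatterjee14}. It cuts the lattice into dyadic boxes and takes a union bound over the ways of distributing the error among them. An induction over sets of coordinates bounds the mixed differences on each box. The width on each box is then taken from the work of Ki, Fang and Guntuboyina \cite{mars}, where it rests on an entropy bound derived from small-ball estimates for an integrated Brownian sheet. Here one univariate lemma (Lemma \ref{lem:one}) and a thresholding calculation replace all of these steps.

The closest precedent for our approach is the entropy-free analysis of Monge matrices by H\"utter, Mao, Rigollet and Robeva \cite{monge}. They use a spectral decomposition of the difference operator, together with the fact that the sign constraint makes an $\ell^1$ norm of differences linear. That nonnegativity can act as an $\ell^1$ penalty is also the theme of \cite{meinshausen,slawski}. Ortelli and van de Geer \cite{ortelli} give entropy-free bounds for penalized tensor trend filtering, using the projection argument of \cite{dalalyan}. For $d\ge2$, their second-order rate under a variation bound is polynomially slower than $n^{-4/5}$.

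Several of our ingredients are classical. The basis is a discrete multiwavelet basis in the manner of Alpert, Beylkin, Coifman and Rokhlin \cite{abcr}. The balance between coarse and fine scales is that of wavelet shrinkage \cite{dj}; see \cite{neumann} for tensor products. Thresholds that grow like the square root of the distance from a critical level go back to Delyon and Juditsky \cite{delyon}. Soft-thresholding the noise to bound a Gaussian width is standard in compressed sensing \cite{crpw}. What appears to be new is the construction of the vectors $w_j$ in Lemma \ref{lem:one}, and its use to control an unbounded cone.

\appendix
\section{Proofs}\label{sec:proofs}

We write $\hat f$ for $\fhat$. The proof of Theorem \ref{thm:main} occupies Appendices \ref{pf:main}--\ref{pf:one}. Appendix \ref{pf:oracle} is needed only for Theorem \ref{thm:oracle}.

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

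\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g\in\tcd$ agree with $f^*$ on $G$. It is enough to prove \eqref{eq:main} with $V(g)$ in place of $V$, and then take the infimum over $g$.

\medskip\noindent\textbf{Step 1: We may assume that $g\in\tcds$.}
Write $g=\sum_Sg_S$, where $g_S$ collects the terms of \eqref{eq:rep} indexed by $S$. Let $\bx_R$ be the point $\bx$ with its coordinates outside $R$ set to zero. The function $g_S$ depends only on the coordinates in $S$, and vanishes if one of them is zero. Hence $g(\bx_R)=\sum_{S\subseteq R}g_S(\bx)$. If $\bx\in G$, then $\bx_R\in G$, so inclusion--exclusion gives
\[
g_S(\bx)=\sum_{R\subseteq S}(-1)^{|S|-|R|}f^*(\bx_R).
\]
For $|S|>s$, this is zero by \eqref{eq:restriction} with $a_k=0$ and $b_k=x_k$ (or trivially, if $x_k=0$ for some $k\in S$). Deleting these $g_S$ therefore leaves $g$ unchanged on $G$, and does not increase $V(g)$.

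\medskip\noindent\textbf{Step 2: The basic inequality.}
Put $u=\hat f-g$ and $\rho=\sqrt n\,V(g)/\sigma$. Let $K$ be the least integer with $K\ge d$ and $2^K\ge\rho^{2/5}$. Then
\[
2^K\le2^d+2\rho^{2/5}\qquad\text{and}\qquad\rho\,2^{-3K/2}\le\rho^{2/5}.
\]
Expanding $\|y-\hat f\|^2\le\|y-g\|^2$ and applying Proposition \ref{prop:noise}, we get
\[
\|u\|^2\le2\ip{\xi}{u}\le2Z\|u\|+C_d\sigma^2\rho^{2/5}L^{s-1}.
\]
Since $2Z\|u\|\le\|u\|^2/2+2Z^2$, it follows that
\[
\E\|u\|^2\le C_d\sigma^2\big(\rho^{2/5}L^{s-1}+L^{s+1}\big).
\]
Divide by $n$, and note that $\sigma^2\rho^{2/5}/n=(\sigma^2V(g)^{1/2}/n)^{4/5}$ and $L\le2\log n$.
\end{proof}

\begin{remark}\upshape
The assumption $f^*\in\tcp$ serves only to make $V$ finite. To see that it does, apply in each coordinate the identity
\[
\theta_i=\theta_0+(\theta_1-\theta_0)\,i+\sum_{l=1}^{N-2}(\theta_{l+1}-2\theta_l+\theta_{l-1})(i-l)_+,\qquad0\le i<N.
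\]
In the resulting expansion of $f^*$ on $G$, each product with a nonzero knot has as its coefficient a positive multiple of a divided difference with $\max_kp_k=2$. These coefficients are nonpositive, so the expansion belongs to $\tcd$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:noise}}\label{pf:noise}

We use the following univariate lemma, which is proved in Appendix \ref{pf:one}.

\begin{lemma}\label{lem:one}
Let $N\ge1$ and $J=\lfloor\log_2(N+1)\rfloor$, and identify functions on $\{0,1/N,\dots,(N-1)/N\}$ with vectors in $\R^N$. There are an orthonormal basis $\B_0\cup\dots\cup\B_J$ of $\R^N$, with $|\B_j|\le2^{j+2}$, and vectors $w_0,\dots,w_J$ with the following properties.
\begin{enumerate}
\item[(a)] $\B_0$ consists of one constant vector. For $j\ge2$, the vector $w_j$ and all members of $\B_j$ are orthogonal to affine functions.
\item[(b)] $\|\sum_ja_jw_j\|^2\le8\sum_ja_j^2$ for all real $a_0,\dots,a_J$.
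\item[(c)] If $\phi(x)=1$, or $\phi(x)=(x-t)_+$ with $t\in[0,1)$, then for every $j$,
\[
\sum_{\psi\in\B_j}|\ip{\psi}{\phi}|\le C\ip{w_j}{\phi}\qquad\text{and}\qquad0\le\ip{w_j}{\phi}\le C\sqrt N\,2^{-3j/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
\textbf{Step 1: Tensor products.}
Apply Lemma \ref{lem:one} in the $k$th coordinate with $N=n_k$, and call the top level $J_k$. Note that $J_k+1\le CL$. Let $\J$ be the set of $\bj\in\prod_k\{0,\dots,J_k\}$ with at most $s$ nonzero entries. For $\bj\in\J$, define
\[
\B_\bj=\B_{j_1}\otimes\dots\otimes\B_{j_d},\qquad w_\bj=w_{j_1}\otimes\dots\otimes w_{j_d},\qquad|\bj|=j_1+\dots+j_d.
\]
The union of the $\B_\bj$ is orthonormal. By (a), its span contains every function of at most $s$ coordinates, and hence contains $\tcds$. We also have
\begin{equation}\label{eq:count}
|\B_\bj|\le C_d2^{|\bj|},\qquad|\bj|\le C_dL,\qquad\#\{\bj\in\J:|\bj|=l\}\le C_dL^{s-1}\ \text{ for every }l.
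\end{equation}
For the last bound, choose $s$ positions containing the support of $\bj$. The entries in $s-1$ of them determine the remaining entry.

Suppose $\max_kj_k\ge2$. We claim that, for a constant $A=A(d)$ and every $f\in\tcds$,
\begin{equation}\label{eq:key}
\sum_{\psi\in\B_\bj}|\ip{\psi}{f}|\le-A\ip{w_\bj}{f}\qquad\text{and}\qquad-\ip{w_\bj}{f}\le A\sqrt n\,2^{-3|\bj|/2}\,V(f).
\end{equation}
By (a), the multi-affine part of $f$ contributes to none of these inner products. For $\Phi(\bx)=\prod_{k\in S}(x_k-t_k)_+$, all inner products factor over the coordinates. Multiplying the inequalities in (c) therefore gives
\[
\sum_{\psi\in\B_\bj}|\ip{\psi}{\Phi}|\le A\ip{w_\bj}{\Phi}\qquad\text{and}\qquad\ip{w_\bj}{\Phi}\le A\sqrt n\,2^{-3|\bj|/2}.
\]
Integrating against the nonnegative measures $\nu_S$ and summing over $S$ proves \eqref{eq:key}.

\medskip\noindent\textbf{Step 2: Thresholding the noise.}
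Define
\[
\lambda_\bj=\sigma\sqrt{2(|\bj|-K)_+},\qquad w=\sum_{\bj\in\J}\lambda_\bj w_\bj,\qquad Z_0=\bigg(\sum_{\bj\in\J}\sum_{\psi\in\B_\bj}\big(|\ip{\xi}{\psi}|-\lambda_\bj\big)_+^2\bigg)^{1/2}.
\]
Because $K\ge d$, the bounds \eqref{eq:key} apply whenever $\lambda_\bj>0$. Let $f,g\in\tcds$ and $u=f-g$. Expand $u$ in the basis, and use $|z|\le(|z|-\lambda)_++\lambda$, the Cauchy--Schwarz inequality and \eqref{eq:key}:
\begin{align*}
\ip{\xi}{u}&\le Z_0\|u\|+\sum_{\bj\in\J}\lambda_\bj\sum_{\psi\in\B_\bj}\big(|\ip{\psi}{f}|+|\ip{\psi}{g}|\big)\\
&\le Z_0\|u\|-A\ip{w}{f+g}\\
&\le\big(Z_0+A\|w\|\big)\|u\|-2A\ip{w}{g}.
\end{align*}
The last line uses $f+g=u+2g$. We take $Z=Z_0+A\|w\|$.

\medskip\noindent\textbf{Step 3: Three sums.}
For a standard normal variable $X$ with density $\varphi$, and for $a\ge0$,
\[
\E(|X|-a)_+^2=2\int_0^\infty x^2\varphi(x+a)\,dx\le e^{-a^2/2}.
\]
Each $\ip{\xi}{\psi}$ is $N(0,\sigma^2)$. So by \eqref{eq:count}, and because $2<e$,
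\[
\E Z_0^2\le C_d\sigma^2L^{s-1}\sum_{l\ge0}2^le^{-(l-K)_+}\le C_d\sigma^22^KL^{s-1}.
\]
The map $(a_\bj)\mapsto\sum a_\bj w_\bj$ is a restriction of the Kronecker product of $d$ maps, each of norm at most $\sqrt8$ by (b). Hence
\[
\|w\|^2\le8^d\sum_{\bj\in\J}\lambda_\bj^2\le C_d\sigma^2L^{s-1}\sum_{l\le C_dL}l\le C_d\sigma^2L^{s+1}.
\]
Finally, by \eqref{eq:count} and the second inequality in \eqref{eq:key},
\[
-\ip{w}{g}\le C_d\sigma\sqrt n\,V(g)L^{s-1}\sum_{l>K}\sqrt{l-K}\,2^{-3l/2}\le C_d\sigma\sqrt n\,2^{-3K/2}L^{s-1}V(g).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:one}}\label{pf:one}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Label the points by $i=0,\dots,N-1$ and put $h_j=2^{J-j}$. The definition of $J$ gives
\[
h_1\le N<4h_1,\qquad h_j\le2N2^{-j},\qquad\text{and}\qquad4h_j\le N+1\ \text{ for }j\ge2.
\]

\noindent\textbf{Step 1: The basis.}
Let $\mathcal P_1$ be the partition of the labels into a single block. For $2\le j\le J$, form $\mathcal P_j$ by cutting the labels into consecutive blocks of $h_j$ points and attaching any leftover points to the last block. These partitions are nested, and each block of $\mathcal P_j$ has at least $h_j$ and fewer than $4h_j$ points. Let $E_j$ be the space of vectors that are affine on each block of $\mathcal P_j$. Then $\dim E_j\le2N/h_j\le2^{j+2}$. Moreover $E_J=\R^N$, because either $\mathcal P_J$ consists of singletons or $N\le2$.

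Let $w_0$ and $w_1$ be the unit vectors in the directions of $1$ and $i-(N-1)/2$, and set $\B_0=\{w_0\}$ and $\B_1=\{w_1\}$. (If $N=1$, take $w_1=0$ and $\B_1=\emptyset$.) For $j\ge2$, choose an orthonormal basis $\B_j$ of $E_j\cap E_{j-1}^\perp$ separately on each block of $\mathcal P_{j-1}$. With $h=h_j$, it has three properties:
\begin{enumerate}
\item[(i)] each $\psi\in\B_j$ is supported on one block of $\mathcal P_{j-1}$ and is orthogonal to affine functions;
\item[(ii)] each such block has fewer than $8h$ points, so it contains at most $8$ blocks of $\mathcal P_j$ and supports at most $16$ members of $\B_j$;
\item[(iii)] $\max_i|\psi(i)|\le2h^{-1/2}$ for each $\psi\in\B_j$.
\end{enumerate}
To check (iii), consider a block of $\mathcal P_j$ with $p\ge h$ points. The case $p=1$ is trivial. Otherwise, $\psi=\alpha+\beta v$ on the block, where $v$ runs through $p$ equally spaced values from $-1$ to $1$. These values have mean zero and mean square $(p+1)/(3(p-1))\ge1/3$. Hence $1\ge p(\alpha^2+\beta^2/3)\ge h(|\alpha|+|\beta|)^2/4$.

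\medskip\noindent\textbf{Step 2: The vectors $w_j$.}
For $j\ge2$, let $\eta_j$ be the Haar vector that equals $1$ on $[0,h_j)$, $-1$ on $[h_j,2h_j)$, and $0$ elsewhere. Define
\[
w_j(i)=h_j^{-1/2}\big(\eta_j(i)+\eta_j(N-1-i)\big).
\]
This vector is symmetric and sums to zero, so it is orthogonal to affine functions. This completes (a). The vectors $h_j^{-1/2}\eta_j$ are pairwise orthogonal with squared norm $2$. The triangle inequality therefore gives $\|\sum_{j\ge2}a_jw_j\|^2\le8\sum_{j\ge2}a_j^2$. Since $w_0$ and $w_1$ are orthogonal to this sum and to each other, (b) follows.

\medskip\noindent\textbf{Step 3: Testing on a hinge.}
The function $\phi$ in (c) is nondecreasing with values in $[0,1]$. For $j\le1$, this gives $0\le\ip{w_j}{\phi}\le\sqrt N$, which proves (c). For $j\ge2$ and $\phi=1$, all the inner products vanish.

Now let $j\ge2$ and $\phi(i)=(i-Nt)_+/N$. We may subtract an affine function from $\phi$. We may also reverse the order of the labels, since this preserves $w_j$ and properties (i)--(iii). Doing the first if $Nt\le(N-1)/2$, and the second otherwise, we reduce to
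\[
\phi=r/N,\qquad r(i)=(\tau-i)_+,\qquad\tau\le(N-1)/2.
\]
The reflected copy of $\eta_j$ is supported on $i\ge N-2h\ge(N-1)/2$, where $r$ vanishes. Thus $\ip{w_j}{r}=h^{-1/2}H$, where
\[
H=\sum_{0\le i<h}\big(r(i)-r(i+h)\big)=\sum_{0\le i<h}\min\{h,r(i)\}\in[0,h^2].
\]
Consequently, $0\le\ip{w_j}{\phi}\le h^{3/2}/N\le C\sqrt N\,2^{-3j/2}$.

The function $r$ is affine on every block of $\mathcal P_{j-1}$, except for at most one block $\{a,\dots,b\}$ with $a<\tau<b$. By (i), only vectors $\psi$ supported on this block can have $\ip{\psi}{r}\ne0$. Since $a\ge0$ and $\tau-a<8h$, we have $r(a+i)\le\min\{8h,r(i)\}$ for $i\ge0$. As $r$ is nonincreasing,
\[
\sum_{i=a}^br(i)\le8\sum_{0\le i<8h}\min\{h,r(i)\}\le64H.
\]
By (ii) and (iii),
\[
\sum_{\psi\in\B_j}|\ip{\psi}{r}|\le16\cdot2h^{-1/2}\cdot64H=2^{11}\ip{w_j}{r}.
\]
This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:oracle}}\label{pf:oracle}

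\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Fix $f\in\tcds\cap\mathcal R^{d,s}$ and put $u=\hat f-f$. The rectangles of $f$, taken half-open, partition $G$ into at most $m(f)$ nonempty sublattices $G'$. On each of them, $f$ is multi-affine of order at most $s$, so $u$ agrees there with a member of $\tcds$.

Each $G'$ is the image of a lattice of the form \eqref{eq:model}, with sides $n_k'\ge1$, under a substitution $x_k=(a_k+n_k'x_k')/n_k$. This substitution turns a hinge into zero, a positive multiple of a hinge in $x_k'$, or a nonnegative combination of $1$ and $x_k'$. It therefore maps $\tcds$ into itself. Proposition \ref{prop:noise}, with $g=0$ and $K=d$, now gives
\[
\sum_{\bx\in G'}\xi(\bx)u(\bx)\le Z_{G'}\bigg(\sum_{\bx\in G'}u(\bx)^2\bigg)^{1/2},\qquad\E Z_{G'}^2\le C_d\sigma^2(\log n)^{s+1}.
\]
By the Cauchy--Schwarz inequality, $\ip{\xi}{u}\le Z\|u\|$, where $Z^2=\sum_{G'}Z_{G'}^2$. Since $\hat f$ is the projection of $y$ onto a convex set containing $f$, we have $\ip{\hat f-f^*}{u}\le\ip{\xi}{u}$. Hence
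\[
\|\hat f-f^*\|^2-\|f-f^*\|^2=2\ip{\hat f-f^*}{u}-\|u\|^2\le2Z\|u\|-\|u\|^2\le Z^2.
\]
Take expectations, divide by $n$, and take the infimum over $f$.
\end{proof}

\end{document}
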